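\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IMP}{\Rightarrow}
\newcommand{\sequiv}[1]{\mathrel{\equiv^\mathrm{s}_{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{utheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Self-divisible ultrafilters via linear congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ultrafilters, self-divisibility, linear congruences, profinite groups}
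\subjclass[2020]{Primary: 54D80, 11A07. Secondary: 20E18}

\begin{document}
\begin{abstract}
We give a short, elementary proof of the theorem of Di Nasso, Luperi Baglini, Mennuni, Pierobon and Ragosta that characterises self-divisible ultrafilters by means of \v Sobot's weak and strong congruences on $\beta\Z$. Its two difficult implications both reduce to the solvability of $xa\equiv b\pmod n$ when $\gcd(a,n)$ divides $b$. Nonstandard integers, the classification of closed subgroups of $\hat\Z$, and automatic continuity are not needed.
\end{abstract}
\maketitle

In~\cite{sobot}, \v Sobot proposed two meanings for congruence modulo an ultrafilter $w\in\beta\N$: a weak relation $\equiv_w$ and a strong relation $\sequiv w$, both on $\beta\Z$. The first always makes $w$ congruent to $0$, and the second is always an equivalence relation. Di Nasso, Luperi Baglini, Mennuni, Pierobon and Ragosta~\cite{dlmpr} discovered that either one has both properties exactly when $w$ is \emph{self-divisible}, meaning that $\set{n\in\N: n\Z\in w}\in w$, and that this can also be read off the quotient group $Q_w\coloneqq(\beta\Z,\oplus)/\mathord{\sequiv w}$. The purpose of this paper is to give a simpler proof of their result.

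For a prime $p$, let $e_p\coloneqq\sup\set{k\ge0: p^k\Z\in w}$. Let $G_{p,w}$ be $\Z/p^{e_p}\Z$ if $e_p$ is finite, and the group $\Z_p$ of $p$-adic integers if it is not.

\begin{utheorem}[\cite{dlmpr}]
Given $w\in\beta\N$, each of the conditions below implies all the others.
\begin{enumerate}
\item\label{c:sd} $w\sequiv w0$.
\item\label{c:eq} $\equiv_w$ is an equivalence relation on $\beta\Z$.
\item\label{c:same} $\equiv_w$ is the same relation as $\sequiv w$.
\item\label{c:prod} $Q_w\cong\prod_{p}G_{p,w}$ as groups, where $p$ ranges over the primes.
\item\label{c:prof} The quotient topology makes $Q_w$ a profinite group.
\end{enumerate}
\end{utheorem}

The difficulty lies in getting back to~\eqref{c:sd}. Starting from~\eqref{c:eq}, the proof of~\cite[Theorem~3.10]{dlmpr}\footnote{Results in~\cite{dlmpr} and~\cite{sobot} are numbered as in the arXiv versions.} shows that $\equiv_w$ respects $\oplus$, obtains from it a closed subgroup of the profinite completion $\hat\Z$, applies the classification of such subgroups, passes to greatest common divisors of nonstandard integers, and finishes with Puritz' theorem on tensor pairs. Starting from~\eqref{c:prod} or~\eqref{c:prof}, the proof of~\cite[Theorem~6.7]{dlmpr} combines an automatic continuity property of $\hat\Z$, the same classification, a case analysis of the possible sets of divisors of an ultrafilter, and the first half of the theorem. We know of no other proof of these implications. Later work has extended the equivalence of~\eqref{c:sd} and~\eqref{c:same} to other ternary relations~\cite[Theorem~B]{glb}, and has added further characterisations of self-divisibility~\cite{sp,sobotII}.

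We replace each of these two arguments by the solution of a linear congruence in an unknown ultrafilter $t$. For the first, we solve $t\odot w\equiv v$ modulo every positive integer, where $v$ is concentrated on the integer divisors of $w$. This gives $v\equiv_w t\odot w\equiv_w0$, and a single use of transitivity yields~\eqref{c:sd}. For the second, we fix $m\in\N$ and solve $t\odot m\equiv w$ modulo $w$-almost every integer. This shows that, whatever $w$ is, its class in $Q_w$ is divisible by every $m$. In a profinite group only $0$ has this property, and~\eqref{c:sd} follows again.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:linear} the lemma that solves both congruences. We deal with conditions~\eqref{c:eq} and~\eqref{c:same} in Section~\ref{sec:sd}, and with conditions~\eqref{c:prod} and~\eqref{c:prof} in Section~\ref{sec:quot}. A few remarks are collected in Section~\ref{sec:end}. No result of~\cite{dlmpr} or~\cite{sobot} is assumed; ideas taken from those papers are credited where they occur.

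\section{Preliminaries}\label{sec:prelim}
We write $\N=\set{1,2,\dots}$, regard integers as principal ultrafilters, and regard $\beta\N$ as the set of ultrafilters on $\Z$ containing $\N$. The space $\beta\Z$ is compact, with basic clopen sets $\set{u: A\in u}$ for $A\subseteq\Z$; see~\cite{hs}. Sums are given by
\[
A\in u\oplus v\iff\set{x:\set{y: x+y\in A}\in v}\in u,
\]
and $u\ominus v$ and $u\odot v$ by the same formula with $x-y$ and $xy$ in place of $x+y$. For $A\subseteq\Z$, we put $A\Z\coloneqq\bigcup_{a\in A}a\Z$.

For $n\in\N$, each $u\in\beta\Z$ contains exactly one residue class modulo $n$, which we call $r_n(u)$. It is immediate from the definitions that $r_n\colon\beta\Z\to\Z/n\Z$ is continuous and turns $\oplus,\ominus,\odot$ into $+,-,\cdot$, and that $r_{n'}(u)\subseteq r_n(u)$ if $n\mid n'$. We write $u\equiv_nv$ when $r_n(u)=r_n(v)$, that is, when $n\Z\in u\ominus v$.

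\begin{definition}\label{def:cong}
For $w\in\beta\N$ and $u,v\in\beta\Z$, we set
\begin{align*}
u\equiv_wv&\iff A\Z\in u\ominus v\text{ for every }A\in w,\\
u\sequiv wv&\iff\set{n\in\N: u\equiv_nv}\in w.
\end{align*}
\end{definition}

For $w=n$, both relations are $\equiv_n$. The first line is~\cite[Definition~4.1]{sobot}. The next remark serves only to match Definition~\ref{def:cong} with the wording of~\cite{dlmpr}.

\begin{remark}\label{rem:ns}
In~\cite[Definition~1.2]{dlmpr}, which takes place in a sufficiently saturated extension ${}^\ast\Z$, the relation $u\equiv_wv$ requires a generator $(a,b)$ of $u\otimes v$ and a generator $d$ of $w$ with $d\mid a-b$. Given $(a,b)$, by saturation such a $d$ exists if and only if $a-b\in{}^\ast(A\Z)$ for all $A\in w$. This is our condition, since $a-b$ generates $u\ominus v$. The relation $u\sequiv wv$ requires that $d\mid a-b$ for a generator $(d,a,b)$ of $w\otimes u\otimes v$. This says that $\set{(n,x,y): n\mid x-y}\in w\otimes u\otimes v$, which by the definition of $\otimes$ means that $\set{n: n\Z\in u\ominus v}\in w$.
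\end{remark}

By definition, $u\sequiv wv$ says that $u$ and $v$ have the same image under the map from $\beta\Z$ to the ultraproduct $\prod_w\Z/n\Z$ given by the $r_n$ (cf.~\cite[Remark~6.1]{dlmpr}). As this map preserves sums and differences, $\sequiv w$ is an equivalence relation compatible with $\oplus$, and $Q_w$ is an abelian group. We write $[u]$ for the class of $u$ in $Q_w$.

\begin{definition}
For $u\in\beta\Z$, let $D(u)\coloneqq\set{n\in\N: n\Z\in u}$. By an \emph{ideal} we mean a nonempty subset of $\N$ closed under positive divisors and least common multiples.
\end{definition}

Each $D(u)$ is an ideal, because $u$ is a filter. Condition~\eqref{c:sd} says precisely that $D(w)\in w$, that is, that $w$ is self-divisible.

About profinite groups, we only need that their two usual definitions agree.

\begin{fact}[{\cite[Theorem~2.1.3]{rz}}]\label{fact:prof}
A topological group is compact, Hausdorff and totally disconnected if and only if it is an inverse limit of finite discrete groups. In particular, the points of such a group are separated by its homomorphisms to finite groups.
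\end{fact}

\section{Linear congruences}\label{sec:linear}
The following lemma is B\'ezout's identity followed by compactness. The compactness step is the one used for systems of congruences in~\cite[Lemma~2.4]{sobot}.

\begin{lemma}\label{lem:linear}
Let $u,v\in\beta\Z$, and let $E$ be an ideal with $D(u)\cap E\subseteq D(v)$. Then there is $t\in\beta\Z$ such that $t\odot u\equiv_nv$ for all $n\in E$.
\end{lemma}
\begin{proof}
For $n\in E$, pick $a\in r_n(u)$ and $b\in r_n(v)$, and let
\[
S_n\coloneqq\set{x\in\Z: xa\equiv_n b},
\]
a set which does not depend on these choices. Put $d\coloneqq\gcd(a,n)$. Since $d\Z\supseteq a+n\Z\in u$ and $d\mid n$, we have $d\in D(u)\cap E\subseteq D(v)$. So $d\Z$ and $b+n\Z$ both belong to $v$, hence meet, and therefore $d\mid b$. By B\'ezout's identity, $S_n\ne\emptyset$.

As $S_{\lcm(n,n')}\subseteq S_n\cap S_{n'}$, some ultrafilter $t$ contains $S_n$ for all $n\in E$. For each such $n$, any $x\in S_n\cap r_n(t)$ witnesses that $r_n(t)r_n(u)=r_n(v)$.
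\end{proof}

\section{Self-divisibility and transitivity}\label{sec:sd}
From now on, fix $w\in\beta\N$ and write $D\coloneqq D(w)$. We begin by placing $\equiv_w$ between two equivalence relations.

\begin{lemma}\label{lem:between}
For all $u,v\in\beta\Z$ we have
\[
u\sequiv wv\quad\Longrightarrow\quad u\equiv_wv\quad\Longrightarrow\quad u\equiv_nv\text{ for all }n\in D.
\]
If $D\in w$, the three statements are equivalent.
\end{lemma}
\begin{proof}
If $u\sequiv wv$, then each $A\in w$ contains some $n\in\N$ with $u\equiv_nv$, so $A\Z\supseteq n\Z\in u\ominus v$. For the second implication, take $A=n\Z$. If $D\in w$, the third statement implies the first by definition.
\end{proof}

\begin{theorem}\label{thm:first}
Conditions~\eqref{c:sd}, \eqref{c:eq} and~\eqref{c:same} of the Main Theorem are equivalent.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:between} gives $\eqref{c:sd}\IMP\eqref{c:same}$, and $\eqref{c:same}\IMP\eqref{c:eq}$ holds since $\sequiv w$ is an equivalence relation.

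For $\eqref{c:eq}\IMP\eqref{c:sd}$, note that the sets $D\cap n\Z$, for $n\in D$, have the finite intersection property, because $D$ is closed under least common multiples. Let $v$ be an ultrafilter containing them, so that $D\in v$ and $D\subseteq D(v)$. By Lemma~\ref{lem:linear} with $E=\N$, there is $t$ such that $v\equiv_nt\odot w$ for all $n\in\N$. Then
\[
v\equiv_wt\odot w\equiv_w0.
\]
Indeed, the first congruence follows from Lemma~\ref{lem:between}. For the second, if $A\in w$, then $xy\in A\Z$ for all $x\in\Z$ and $y\in A$, whence $A\Z\in t\odot w$.

By transitivity, $v\equiv_w0$. If $\N\setminus D$ belonged to $w$, then $(\N\setminus D)\Z$ would therefore belong to $v$. But this set is disjoint from $D\in v$, as $D$ is closed under divisors. Hence $D\in w$.
\end{proof}

\begin{remark}
The idea of using transitivity to pass between ultrafilters with the same residues comes from~\cite{dlmpr}, whose Example~2.1 is the case $v=t=1$ of the chain above. A self-divisible ultrafilter with prescribed divisors, such as our $v$, is also used there, for a different implication; see~\cite[Proposition~4.17 and Theorem~6.7]{dlmpr}. What shortens the proof is that $v$ has the same residues as a product $t\odot w$.
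\end{remark}

\section{The quotient group}\label{sec:quot}
The second application of Lemma~\ref{lem:linear} requires no assumption on $w$.

\begin{proposition}\label{pr:div}
For every $m\in\N$, we have $[w]\in mQ_w$.
\end{proposition}
\begin{proof}
Let $E\coloneqq\set{n\in\N:\gcd(m,n)\in D}$. This is an ideal, since $D$ is one and $\gcd$ distributes over $\lcm$. One of the finitely many sets $\set{n\in\N:\gcd(m,n)=g}$, for $g\mid m$, belongs to $w$. That set is contained in $g\Z$, so $g\in D$, and it follows that $E\in w$.

If $n\in D(m)\cap E$, then $n=\gcd(m,n)\in D$. Thus Lemma~\ref{lem:linear} applies with $u=m$ and $v=w$, and gives $t$ such that $t\odot m\equiv_nw$ for all $n\in E$. In other words, $r_n(w)=m\,r_n(t)$ for all $n$ in a member of $w$, so $[w]=m[t]$.
\end{proof}

We can now finish the proof of the Main Theorem.

\begin{theorem}\label{thm:second}
Conditions~\eqref{c:sd}, \eqref{c:prod} and~\eqref{c:prof} of the Main Theorem are equivalent. When they hold, the isomorphism in~\eqref{c:prod} can be taken to be a homeomorphism.
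\end{theorem}
\begin{proof}
Assume~\eqref{c:prod} or~\eqref{c:prof}. In either case, homomorphisms to finite groups separate the points of $Q_w$, by Fact~\ref{fact:prof}. By Proposition~\ref{pr:div}, a homomorphism to a group of finite order $m$ sends $[w]$ to the identity. Hence $[w]=[0]$, which is~\eqref{c:sd}.

Conversely, assume $D\in w$, and let $G\coloneqq\prod_pG_{p,w}$, a profinite group with the product topology. Since $G_{p,w}$ is the inverse limit of the groups $\Z/p^k\Z$ with $p^k\in D$, the corresponding maps $r_{p^k}$ combine into a continuous homomorphism $\rho\colon(\beta\Z,\oplus)\to G$. Its image is compact, and $\rho(\Z)$ is dense by the Chinese Remainder Theorem, so $\rho$ is onto. Moreover, $\rho(u)=\rho(v)$ means that $u\equiv_nv$ for all prime powers $n\in D$, equivalently for all $n\in D$. By Lemma~\ref{lem:between}, this happens exactly when $u\sequiv wv$. So $\rho$ induces a continuous isomorphism $Q_w\to G$, which is a homeomorphism because $Q_w$ is compact and $G$ is Hausdorff. This proves~\eqref{c:prod} and~\eqref{c:prof}.
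\end{proof}

\section{Concluding remarks}\label{sec:end}
The body of~\cite{dlmpr} allows any modulus $w\in\beta\Z\setminus\set0$. This case is covered too, since one of $w$ and $-w$ lies in $\beta\N$, and changing the sign of $w$ affects neither congruence, nor any of the five conditions.

To deduce~\eqref{c:sd} in Theorem~\ref{thm:second}, it is enough to know that $\bigcap_{m\in\N}mQ_w=\set0$. Hence $w$ is self-divisible as soon as $Q_w$ is residually finite as an abstract group, and when residual finiteness fails, the class of $w$ itself is a witness. Likewise, the proof of Theorem~\ref{thm:first} uses only transitivity, and so recovers the fact that a transitive $\equiv_w$ is symmetric~\cite[Theorem~2.3]{dlmpr}. It does not address the converse, which is~\cite[Problem~7.1]{dlmpr}.

\end{document}
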